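\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}

\begin{document}

\title{A dark matter ceiling on the diphoton signal of the light Higgs boson in natural NMSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diphoton rate of the light singlet-like Higgs boson $h_1$ in the natural Next-to-Minimal Supersymmetric Standard Model (nNMSSM) is known from parameter scans to be reduced by dark matter (DM) constraints. We derive an upper bound on this rate in closed form. The enhancement of the rate is controlled by $\lambda v/\mu$. We show that when the bottom coupling of $h_1$ is suppressed, direct detection restricts this ratio for any mixture of bino, wino and singlino, because the lightest neutralino cannot evade the spin-independent and spin-dependent limits together. For $\mu\le330$ GeV, a neutralino above 20 GeV that is all of the DM, and further assumptions stated in the text, limits somewhat weaker than those of LZ give $\lambda v/\mu\le0.11$. The rate at the 8 TeV LHC for $m_{h_1}=80$ GeV is then below 12 fb, compared with the 25 fb reached in an earlier scan. For singlino DM with heavy gauginos and a heavy second doublet the bound is 8 fb. At 95 GeV the corresponding signal strengths are below $0.232$ and $0.167$, and the latter bound is nearly saturated.
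\end{abstract}

\maketitle

\section{Introduction}

The Next-to-Minimal Supersymmetric Standard Model (NMSSM) \cite{Report} generates the Higgsino mass $\mu$ dynamically and can raise the Higgs mass to 125 GeV without very large stop corrections. In its natural scenario (nNMSSM) \cite{King}, the Higgsinos are lighter than about 300 GeV, and the observed boson is the second CP-even state $h_2$. The lightest state $h_1$ is mostly a singlet.

The diphoton signal of $h_1$ deserves attention for three reasons. First, it can be large if the bottom coupling of $h_1$ is suppressed \cite{Ellwanger10,BOP,ERV}. Second, CMS and ATLAS see a mild excess near 95 GeV \cite{CMS,ATLAS}, close in mass to the $Zb\bar b$ excess at LEP \cite{LEP}. Third, the parameters that govern the signal also govern the scattering of neutralino dark matter (DM), which is now tightly limited by LZ \cite{LZ}.

This last connection was studied by Cao, Guo, He, Wu and Zhang \cite{Source}. Their scan found that for $m_{h_1}\simeq80$ GeV the largest rate at the 8 TeV LHC falls from over 120 fb to about 25 fb when the neutralino is all of the DM. They gave a qualitative reason and regarded a full analytic account as hardly feasible. Later scans concentrated on 95 GeV. In Ref.~\cite{EH} the singlino benchmarks have diphoton signal strengths of 0.08--0.09, except for one with a 9 GeV singlino, which reaches 0.33. Ref.~\cite{Lian} reached the central value of the excess with bino DM, $\mu\ge300$ GeV and gaugino masses of opposite sign. A scan exhibits allowed points, but it cannot show that larger rates are absent, and in this problem the largest rates lie in narrow regions of cancellation.

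Several analytic ingredients are available. Ref.~\cite{Choi} related the Higgs mixing to $\lambda$ and $\mu$ and wrote the Higgsino loop in terms of $\lambda v/\mu$, without considering DM. Refs.~\cite{BOS1,BOS2} classified the spin-independent (SI) blind spots for decoupled gauginos, including the effect of a light singlet with a reduced bottom coupling. Refs.~\cite{BOS2,Cao19} showed that spin-dependent (SD) scattering restricts $\lambda v/\mu$ for singlino DM. That restriction has a loophole, since a bino admixture can cancel the SD amplitude \cite{ACD,ADR}.

In this work we derive a ceiling on the rate which, to our knowledge, is the first that does not rest on a scan. The main new step is to close the loophole. The condition that the DM be the \emph{lightest} neutralino fixes the relative sign of its singlino and gaugino components. With this sign, and with the Higgs mixing that enhances the diphoton rate, singlet and doublet exchange add constructively wherever the SD amplitude vanishes. All numbers below follow by arithmetic from the displayed formulas.

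In Section II we collect exact relations in the Higgs and neutralino sectors. In Section III we derive the ceiling and evaluate it. Section IV applies it to the 95 GeV excesses, and Section V contains our conclusions.

\section{Basics of the NMSSM}

We consider the CP-conserving $Z_3$ NMSSM, with $W\supset\lambda\hat S\hat H_u\cdot\hat H_d+\kappa\hat S^3/3$, in the conventions of Ref.~\cite{Source}. Thus $v=174$ GeV and $\mu=\lambda v_s>0$. We abbreviate
\begin{equation}
\epsilon=\frac{\lambda v}{\mu},\quad m_{\tilde S}=\frac{2\kappa\mu}{\lambda},\quad s=\sin2\beta,\quad c=-\cos2\beta .
\end{equation}
Both $s$ and $c$ are positive.

\subsection{The Higgs sector}

Let $S_1$, $S_2$ and $S_3$ be the CP-even non-standard doublet, SM doublet and singlet fields, and write $h_i=\sum_jV_{ij}S_j$ with $V_{13}\ge0$. At tree level the first row of the mass matrix is \cite{Report}
\begin{align}
M^2_{11}&=M_A^2+(m_Z^2-\lambda^2v^2)s^2,\nonumber\\
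M^2_{12}&=(m_Z^2-\lambda^2v^2)\,sc,\nonumber\\
M^2_{13}&=\tfrac12\,\epsilon c\,(M_A^2s+m_{\tilde S}\mu).
\end{align}
The normalized couplings of $h_1$ are\footnote{Ref.~\cite{Source} prints the $V_{11}$ term of $C_b$ with the opposite sign. The sign used here is the one that follows from its field rotation.}
\begin{align}
&C_V=V_{12},\qquad C_t=V_{12}+V_{11}\cot\beta,\nonumber\\
&C_b=V_{12}-V_{11}\tan\beta .
\end{align}
With $\Delta=C_b-C_t=-2V_{11}/s$, they read $C_b=C_V+\Delta\sin^2\beta$ and $C_t=C_V-\Delta\cos^2\beta$. The first row of the eigenvalue equation gives
\begin{align}
\Delta&=\omega\,C_V+e\,V_{13},\label{Delta}\\
\omega&=\frac{2M^2_{12}}{s(M^2_{11}-m_{h_1}^2)},\qquad e=\frac{2M^2_{13}}{s(M^2_{11}-m_{h_1}^2)} .\nonumber
\end{align}
This also holds for a loop-corrected mass matrix. We define $\vartheta$ by
\begin{equation}
e=\vartheta\sqrt c\;\epsilon .\label{theta}
\end{equation}
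At tree level and for $M_A\gg m_{h_1}$ one has $\vartheta=\sqrt c\,[1+m_{\tilde S}\mu/(M_A^2s)]$. Small singlet--doublet mixing favors $M_A\simeq2\mu/s$, and for this value $|m_{\tilde S}|\le\mu$ gives $\vartheta\le1.06$. The quantity $\omega$ is of order $m_{h_2}^2/M_A^2$. The splitting of $C_b$ from $C_t$ is therefore set by $\epsilon$, and it does not decouple as $M_A$ grows.

The $W$, top and Higgsino loops give the normalized photon coupling
\begin{equation}
C_\gamma=C_V+\xi_t\,\Delta\cos^2\beta-\xi_\chi\,\epsilon V_{13}.\label{Cgamma}
\end{equation}
Here $\xi_{t,\chi}=A_{t,\chi}/(A_W-A_t)$, where the $A$'s are the moduli of the usual loop amplitudes \cite{Djouadi,Choi}. For $80\le m_{h_1}/{\rm GeV}\le96$ and $\mu\ge100$ GeV they are $A_W\simeq7.4$--$7.6$, $A_t\simeq1.8$ and $A_\chi\simeq1.33$--$1.41$. Hence $\xi_t\le0.33$ and $0.22\le\xi_\chi\le0.25$.

As in the analytic discussion of Ref.~\cite{Source}, we identify the gluon coupling with $C_t$. The gluon-fusion diphoton rate, normalized to that of a SM Higgs boson of the same mass, then obeys
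\begin{equation}
R_{\gamma\gamma}\le\frac{C_\gamma^2}{w_u+w_d\,(C_b/C_t)^2}.\label{rate}
\end{equation}
The weight $w_d$ is the SM branching ratio into $b\bar b$ and $\tau^+\tau^-$, and $w_u$ is that into $c\bar c$ and $gg$. Further decay modes only lower the rate. Over the whole mass range we may use $(w_u,w_d)=(0.09,0.88)$ \cite{YR}. At 95 GeV the values are $(0.108,0.884)$ \cite{Lian}.

\subsection{The neutralino sector}

In the basis $(\tilde B,\tilde W,\tilde H_d,\tilde H_u,\tilde S)$, let $(N_1,\dots,N_5)$ be the real unit eigenvector of the mass matrix $\mathcal M$ that describes $\tilde\chi_1^0$. Let $m$ be its signed mass and $r=m/\mu$, with $|r|<1$. We define
\begin{align}
&a=\epsilon N_5,\qquad b=\frac{m_Z}{\mu}(s_WN_1-c_WN_2),\nonumber\\
&\rho^2=a^2+b^2,\quad f_G=N_1^2+N_2^2,\quad f_H=N_3^2+N_4^2 .
\end{align}
The two Higgsino rows of the eigenvalue equation are
\begin{align}
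F_1&\equiv rN_3+N_4=-b\cos\beta-a\sin\beta,\nonumber\\
F_2&\equiv N_3+rN_4=b\sin\beta-a\cos\beta ,\label{rows}
\end{align}
so that $\rho^2=F_1^2+F_2^2$. Three bilinears will be needed:
\begin{align}
g_Z&=N_3F_2-N_4F_1=N_3^2-N_4^2,\nonumber\\
J&=N_3F_1+N_4F_2=rf_H+2N_3N_4,\nonumber\\
T&=N_3F_2+N_4F_1=f_H+2rN_3N_4\ge0 .
\end{align}
From $(1-r^2)g_Z=F_2^2-F_1^2$ and $(1-r^2)J=2F_1F_2-r\rho^2$ we obtain
\begin{align}
(1-r^2)\,g_Z&=c\,(b^2-a^2)-2s\,ab,\label{gab}\\
(1-r^2)\,J&=s\,(a^2-b^2)-2c\,ab-r\rho^2 .\label{Jab}
\end{align}
Direct expansion also gives, with $\hat g=\sqrt{1-r^2}\,|g_Z|$,
\begin{align}
&T=\sqrt{J^2+\hat g^2},\qquad \rho^2=T+rJ,\nonumber\\
&(1-r^2)f_H=T-rJ,\qquad \rho^2f_H=J^2+g_Z^2 .\label{ident}
\end{align}

The Higgs couplings of $\tilde\chi_1^0$ follow from the dependence of $m$ on the vacuum expectation values \cite{CHPR}. Evaluating $N^T\delta\mathcal M\,N$ with Eq.~(\ref{rows}) gives
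\begin{equation}
\delta m=\mu\,\big(2g_ZV_{i1}+2JV_{i2}+\epsilon D_sV_{i3}\big)\frac{h_i}{\sqrt2v},
\end{equation}
where $D_s=-2N_3N_4+m_{\tilde S}N_5^2/\mu$. The singlino row of the eigenvalue equation gives
\[
m_{\tilde S}N_5^2/\mu=rN_5^2+a(N_3\sin\beta+N_4\cos\beta).
\]
Since $a=-F_1\sin\beta-F_2\cos\beta$, the last term equals $-(J+sT+crg_Z)/2$. Therefore
\begin{equation}
D_s=r(1-f_G)-\tfrac12(3J+sT+crg_Z).\label{Ds}
\end{equation}
These relations are exact at tree level for all $M_1$, $M_2$ and $\kappa$.

The normalized nucleon coupling of $h_i$ is $C_N^i=(1-x)C_t^i+xC_b^i$, where $x$ is the share of down-type quarks in the scalar matrix element. We take $x=0.48$ and a total scalar form factor of $0.285$ \cite{micro}. Define
\begin{equation}
Y_j=\sum_i\frac{V_{ij}C_N^i}{m_{h_i}^2},\qquad y=\frac{Y_3}{Y_2},\qquad y_H=\frac{Y_1}{Y_2}.
\end{equation}
For heavy squarks the cross sections are
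\begin{align}
\sigma^{\rm SD}_n&=3.1\times10^{-38}\,{\rm cm}^2\;\zeta\,g_Z^2,\label{SD}\\
\sigma^{\rm SI}&=8.7\times10^{-48}\,{\rm cm}^2\;\zeta\,(m_{h_2}^2Y_2)^2\Big(\frac{\mathcal A}{\rm GeV}\Big)^2,\label{SI}\\
\mathcal A&=\mu\,(2J+2y_Hg_Z+y\epsilon D_s),\label{A}
\end{align}
with $\zeta=m^2/(|m|+m_N)^2$. The constant in Eq.~(\ref{SD}) is that of Ref.~\cite{BOS2}.

The vector $Y$ is the inverse Higgs mass matrix acting on $(-2\tilde x/s,1,0)$, where $\tilde x=x-\cos^2\beta$. Eliminating $S_1$ leaves the source $(1,u)$ for $(S_2,S_3)$, with $u=\tilde xe$. Put $k=m_{h_2}^2/m_{h_1}^2$. Up to relative corrections of order $m_{h_2}^2/M_A^2$ and $V_{i1}^2$,
\begin{align}
m_{h_2}^2Y_2&=1+(k-1)\,C_V\,(C_V+uV_{13}),\nonumber\\
m_{h_2}^2Y_3&=u+(k-1)\,V_{13}\,(C_V+uV_{13}).\label{Y}
\end{align}
The leading term of $y_H$ is $-2\tilde xm_{h_2}^2/(M_A^2s)$. Its modulus is below $0.13$ for $M_A^2s\ge(350\ {\rm GeV})^2$.

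\section{Diphoton rate of $h_1$ in nNMSSM}

We first bound the rate in terms of $\epsilon$. We then bound $\epsilon$ by direct detection, for singlino DM and for an arbitrary composition.

\subsection{Strategy and assumptions}

We work with the formulas of Section II and make the following assumptions.
\begin{itemize}
\item The Higgs sector has $80\le m_{h_1}/{\rm GeV}\le96$, $\tan\beta\ge2$, $\mu\ge100$ GeV, $0\le\omega\le0.05$ and $0\le\vartheta\le\bar\vartheta$. We give results for $\bar\vartheta=1$ and $\bar\vartheta=1.2$.
\item The vector coupling of $h_2$ is at least $0.96$, as the LHC data require \cite{EH}. Hence $z\equiv|C_V|\le\bar z=0.283$.
\item $\tilde\chi_1^0$ is all of the DM and $|m|\ge20$ GeV. Its production mechanism is left open.
\item With $L=\max(1,|m|/150\,{\rm GeV})$, the cross sections satisfy
\begin{align}
\sigma_n^{\rm SD}&\le L\times10^{-42}\,{\rm cm}^2,\nonumber\\
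\sigma^{\rm SI}&\le5L\times10^{-48}\,{\rm cm}^2 .\label{limits}
\end{align}
These reference limits are inputs, chosen as simple envelopes on the weak side of the LZ curves. At 40 GeV the LZ limits are $3.75\times10^{-43}\,{\rm cm}^2$ and $2.2\times10^{-48}\,{\rm cm}^2$ \cite{LZ,Shao}.
\end{itemize}
Eqs.~(\ref{SD}) and (\ref{limits}) give $|g_Z|\le0.006$ for $|m|\le150$ GeV, and $|g_Z|\le0.00572\sqrt L$ above that mass. For $\mu\le330$ GeV one has $L(1-r^2)\le0.85$ in the second range, and thus
\begin{equation}
\hat g\le0.006,\qquad|g_Z|\le0.0085 .\label{gbounds}
\end{equation}

\subsection{The rate in terms of $\lambda v/\mu$}

Choose numbers $d\ge e$ and $p\ge\epsilon/4+0.001$. Eq.~(\ref{Delta}) gives $|C_b|\ge z-d\sin^2\beta$ and $|C_t|\le z+d\cos^2\beta$, so that $|C_b/C_t|\ge1-d/z$. Now insert Eq.~(\ref{Delta}) in Eq.~(\ref{Cgamma}). The $\omega$ term is below $0.001$. The coefficient of $\epsilon V_{13}$ is $\xi_t\vartheta\sqrt c\cos^2\beta-\xi_\chi$, which lies in $[-0.25,0]$. Hence $|C_\gamma|\le z+p$, and
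\begin{equation}
R_{\gamma\gamma}\le F(z)\equiv\frac{(z+p)^2}{w_u+w_d\,[\max(0,1-d/z)]^2}.\label{F}
\end{equation}

The function $F$ is not monotonic, because it can have a peak near $C_b=0$. For $z\le d$ it is at most $(d+p)^2/w_u$. For $z>d$ put $t=1-d/z$ and $q=p/d$. We only use values with $q<2$. Then
\begin{equation}
F=d^2\,\frac{[q+1/(1-t)]^2}{w_u+w_dt^2}.
\end{equation}
For $t\le0.3$, the inequality $1/(1-t)\le1+t/0.7$ and the Cauchy--Schwarz inequality give
\begin{equation}
F\le P\equiv\frac{(d+p)^2}{w_u}+\frac{2.1\,d^2}{w_d}.
\end{equation}
For $t\ge0.3$, the derivative $dF/dt$ has the sign of $w_u-w_d\phi(t)$, where $\phi=(1+q)(t-2t^2)+qt^3$. The function $\phi$ is concave on $[0,1]$ and $\phi'(0.3)<0$. The sign can therefore change only from negative to positive, and $F$ has no interior maximum in this range. We conclude that
\begin{equation}
R_{\gamma\gamma}\le\max\{F(\bar z),\,P\}.\label{ceiling}
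\end{equation}

If $C_V\ge0$, then $\Delta\ge0$ and $|C_b|\ge|C_t|$, while $|C_\gamma|\le\max(z+0.001,\epsilon/4)$. This gives $R_{\gamma\gamma}<0.09$ for $\epsilon\le0.6$. An enhanced rate thus needs $C_V<0$.

\subsection{Singlino-dominated DM}

The gaugino rows of the eigenvalue equation give $b=\Sigma\,(N_3\cos\beta-N_4\sin\beta)$, where
\begin{equation}
\Sigma=\frac{m_Z^2}{\mu}\Big(\frac{s_W^2}{M_1-m}+\frac{c_W^2}{M_2-m}\Big).
\end{equation}
With Eq.~(\ref{rows}) this becomes $b=\Sigma ca/[1-r^2-\Sigma(r+s)]$. Eq.~(\ref{gab}) then yields
\begin{equation}
|g_Z|=K\,c\,\epsilon^2,\qquad K=\frac{N_5^2\,|1-(r+\Sigma)^2|}{[1-r^2-\Sigma(r+s)]^2}.\label{K}
\end{equation}
For heavy gauginos $K=N_5^2/(1-r^2)$, as in Ref.~\cite{BOS2}.

Eq.~(\ref{K}) can be checked against the first two benchmarks of Ref.~\cite{EH}, both of which contain a light wino. It gives $\sigma_n^{\rm SD}=3.6\times10^{-41}$ and $3.1\times10^{-43}\,{\rm cm}^2$. The published values are $3.66\times10^{-41}$ and $3.12\times10^{-43}\,{\rm cm}^2$.

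Since $c\ge0.6$, Eqs.~(\ref{theta}) and (\ref{K}) allow us to use Eq.~(\ref{ceiling}) with
\begin{equation}
d=\bar\vartheta\sqrt{|g_Z|/K},\qquad p=0.323\sqrt{|g_Z|/K}+0.001 .\label{singlino}
\end{equation}
This holds for any $\mu\ge100$ GeV and for all signs of $M_1$, $M_2$ and $\kappa$. It fails to be useful at $r+\Sigma=\pm1$, where $K=0$. These are the SD blind spots of Ref.~\cite{ACD}, and the next subsection covers them.

\subsection{DM of arbitrary composition}

We now take $C_V=-z<0$ and impose no lower bound on $K$. Instead we assume the following.
\begin{itemize}
\item $M_1,M_2,\kappa>0$ and $\lambda\le0.75$, as in the scan of Ref.~\cite{Source}. Also $\mu\le330$ GeV and $\epsilon\le0.6$, which includes both regions reported there.
\item $\det\mathcal M<0$. This is the sign at $v\to0$, and it changes only where a neutralino becomes massless.
\item $|y_H|\le0.15$.
\item $f_H\le0.98$ if $y\le0$, and $f_H\le0.1$ if $y>0$. By Eq.~(\ref{Y}), $y>0$ occurs only for $z$ below about $uk/(k-1)$.
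\end{itemize}

\emph{The sign of the mixing.} The matrix $\mathcal M$ is positive on the gaugino--singlino subspace, and its Higgsino block has eigenvalues $\pm\mu$. Together with $\det\mathcal M<0$, this means that it has exactly one negative eigenvalue, which is at most $-\mu$. The next eigenvalue is at most $\mu$, so it is $m$, and $0<r<1$ apart from the limiting case $r=1$.

It follows that $\mathcal M-m$ has exactly one negative eigenvalue. Its Higgsino block also has exactly one. By the additivity of inertia, the Schur complement of that block is positive semidefinite. By Eq.~(\ref{rows}), the quadratic form of the complement is
\begin{align}
&(M_1-m)N_1^2+(M_2-m)N_2^2\nonumber\\
&\qquad+(m_{\tilde S}-m)N_5^2+\mu J(a,b),
\end{align}
with $J(a,b)$ given by Eq.~(\ref{Jab}) and $(N_1,N_2,N_5)$ now arbitrary. The form vanishes on the eigenvector. Reversing the sign of $N_5$ changes it by $4\mu c\,ab/(1-r^2)$, which cannot be negative. Hence
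\begin{equation}
ab\ge0 .\label{sign}
\end{equation}
Evaluating the form on a pure bino and on a pure wino gives $M_{1,2}>m$. The gaugino rows then give $N_1N_2\le0$, so that
\begin{equation}
\rho^2\ge\epsilon^2N_5^2+\epsilon_B^2f_G\ge(1-f_H)\min(\epsilon^2,\epsilon_B^2).\label{rho}
\end{equation}
Here $\epsilon_B=m_Zs_W/\mu$ and $\epsilon_B^2\ge0.0176$. It remains to bound $\rho^2$ from above.

\emph{The case $J>0$.} Eqs.~(\ref{Jab}) and (\ref{sign}) give $s(a^2-b^2)>2c\,ab$. This implies $a^2>b^2$ and $s\,ab\ge cb^2$. From Eq.~(\ref{gab}),
\begin{equation}
(1-r^2)|g_Z|=c(a^2-b^2)+2s\,ab\ge c\rho^2 .\label{caseI}
\end{equation}
There is therefore no SD blind spot with $J>0$. Eqs.~(\ref{ident}) and (\ref{gbounds}) give $f_H\le\rho^2/(1-r^2)\le|g_Z|/c<0.015$. Eq.~(\ref{rho}) then bounds $\min(\epsilon^2,\epsilon_B^2)$ by $0.0061/c$. This is less than $\epsilon_B^2$, so
\begin{equation}
\epsilon\le0.101,\qquad e\le0.079\,\bar\vartheta .\label{resI}
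\end{equation}

\emph{The case $J\le0$.} Insert Eq.~(\ref{Ds}) in Eq.~(\ref{A}) and write $T=|J|+\tau$, where $0\le\tau\le\hat g$. This gives
\begin{align}
&2|J|\Big(1-\frac{3-s}{4}\,y\epsilon\Big)-y\epsilon r(1-f_G)\nonumber\\
&\qquad=-\frac{\mathcal A}{\mu}+2y_Hg_Z-\frac{y\epsilon}{2}(s\tau+crg_Z).\label{key}
\end{align}
For $y\le0$ both terms on the left are non-negative. This is the constructive interference mentioned in the Introduction. Since $s\sqrt{1-r^2}+cr\le1$, the right side is at most
\begin{equation}
j\equiv|\mathcal A|/\mu+\big(2|y_H|+|y|\epsilon/2\big)|g_Z| .
\end{equation}
Put $\delta=\epsilon\max(y,0)$, which is shown below to be less than one. Then
\begin{equation}
2(1-\delta)|J|\le j+\delta\,r(1-f_G).\label{Jbound}
\end{equation}
Split $|J|=J_1+J_2$ into non-negative parts bounded by the two terms on the right. Eq.~(\ref{ident}) gives $\rho^2=T-r|J|\le\sqrt{J_1^2+\hat g^2}+(1-r)J_2$. With $r(1-r)\le1/4$ we arrive at
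\begin{equation}
(1-\delta)\rho^2\le\sqrt{\hat g^2+j^2/4}+\frac{\delta}{8}(1-f_G).\label{caseII}
\end{equation}
For $y\le0$, Eqs.~(\ref{caseI}) and (\ref{caseII}) show that the two cross sections cannot vanish together for any composition with $\rho\neq0$.

We next bound $y$ and $j$. We have $1.69\le k\le2.45$ and $0\le u\le0.48e\le0.346$. Eq.~(\ref{Y}) gives $m_{h_2}^2Y_2\ge1-(k-1)u^2/4\ge0.956$. With $V_{13}^2=1-z^2$ it also gives
\begin{align}
m_{h_2}^2(kuY_2-Y_3)=(k-1)\big[&(k+1)uz^2\nonumber\\
&+zV_{13}(1-ku^2)\big]\ge0 .
\end{align}
Hence $-0.43\le y\le ku\le1.42\,\epsilon$. It follows that $\delta\le1.42\,\epsilon^2\le0.512$ and $|y|\epsilon\le0.512$.

Eqs.~(\ref{SI}) and (\ref{limits}) give $|\mathcal A|\le0.831\sqrt L$ GeV. For $m\le150$ GeV this leads to $j\le0.0084+0.556\times0.006$. For heavier DM, where $\mu>m$, it leads to $j\le0.0056+0.556\times0.0085$. In both ranges
\begin{equation}
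j\le0.012,\qquad\sqrt{\hat g^2+j^2/4}\le0.0085 .
\end{equation}

Suppose first that $y>0$, so that $N_5^2+f_G\ge0.9$. By Eqs.~(\ref{rho}) and (\ref{caseII}), at least one of the following must hold:
\begin{align}
0.9\,(1-\delta)\,\epsilon_B^2&\le0.0085+\delta/80,\label{altB}\\
0.9\,[(1-\delta)\epsilon^2-\delta/8]&\le0.0085+\delta/80 .\label{altS}
\end{align}
The first is impossible. The condition $\lambda\le0.75$ gives $\epsilon^2\le8.9\,\epsilon_B^2$, so $\epsilon_B^2\ge\max(0.0176,\delta/12.7)$. At $\delta=0$, $0.2235$ and $0.512$, the resulting lower bound on the left side is $0.0158$, $0.0123$ and $0.0177$. The right side is $0.0085$, $0.0113$ and $0.0149$, and the difference is concave between these points. Eq.~(\ref{altS}) implies $\epsilon^2(0.7225-1.278\,\epsilon^2)\le0.0085$, which fails for $0.11\le\epsilon\le0.6$. Therefore
\begin{equation}
\epsilon\le0.11 .\label{resIII}
\end{equation}

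If in addition $z\ge0.9e$, Eq.~(\ref{Y}) gives
\[
y\le(0.48-0.69\times0.959\times0.42)\,e\le0.203\,e,
\]
and hence $\delta\le0.003$. This bound on $\delta$ is trivially true for $y\le0$, so we treat the two situations together. Eq.~(\ref{Jbound}) gives $|J|\le0.0076$, and Eq.~(\ref{ident}) gives $\rho^2f_H\le1.31\times10^{-4}$. For $0.02\le f_H\le0.98$, Eq.~(\ref{rho}) then bounds $\min(\epsilon^2,\epsilon_B^2)$ by $0.0067$. For $f_H<0.02$, Eqs.~(\ref{rho}) and (\ref{caseII}) bound it by $0.0091$. Both numbers are below $\epsilon_B^2$, so
\begin{equation}
\epsilon\le0.096,\qquad e\le0.096\,\bar\vartheta .\label{resII}
\end{equation}

Eqs.~(\ref{resI}), (\ref{resIII}) and (\ref{resII}) show that $\lambda v/\mu\le0.11$ in every case. Except when $J\le0$, $y>0$ and $z<0.9e$, we may use Eq.~(\ref{ceiling}) with
\begin{equation}
d=0.096\,\bar\vartheta,\qquad p=0.027 .\label{general}
\end{equation}
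In the remaining case $z\le0.099\,\bar\vartheta$, and Eq.~(\ref{F}) gives $R_{\gamma\gamma}\le(0.099\,\bar\vartheta+0.0285)^2/w_u$. For both values of $\bar\vartheta$ and both sets of weights, this is smaller than the ceiling obtained from Eq.~(\ref{general}).

\subsection{Numerical results}

\begin{table*}[t]
\caption{Upper bounds from Eq.~(\ref{ceiling}). The singlino rows use Eq.~(\ref{singlino}) with $|g_Z|\le0.006$, and hold for $20\le|m|/{\rm GeV}\le150$ and any $\mu\ge100$ GeV. The other rows use Eq.~(\ref{general}), and hold for $m\ge20$ GeV and $\mu\le330$ GeV. The cross section assumes a SM reference rate of 45 fb at 80 GeV and 8 TeV.}\label{tab}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
DM & $\bar\vartheta$ & $d$ & $p$ & $R_{\gamma\gamma}$ (80--96 GeV) & $\sigma^{8\,\rm TeV}_{\gamma\gamma}$ (80 GeV) & $R_{\gamma\gamma}$ (95 GeV)\\
\hline
Singlino, $K\ge1$ & 1 & 0.078 & 0.026 & 0.174 & 7.8 fb & 0.167\\
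Singlino, $K\ge0.8$ & 1.2 & 0.104 & 0.029 & 0.223 & 10.0 fb & 0.211\\
Any composition & 1 & 0.096 & 0.027 & 0.203 & 9.1 fb & 0.195\\
Any composition & 1.2 & 0.116 & 0.027 & 0.260 & 11.7 fb & 0.232\\
\hline
\end{tabular}
\end{table*}

Table~\ref{tab} lists the ceilings. At 80 GeV they are a factor of two to three below the 25 fb reached in Ref.~\cite{Source}. The numerical gain comes from the stronger experimental limits. The derivation shows that no narrow region satisfying our assumptions escapes them.

In Ref.~\cite{Source}, all samples with the full relic density and a rate above 15 fb have $\lambda\gtrsim0.45$ and $\mu\lesssim330$ GeV. They therefore have $\epsilon\gtrsim0.23$, about twice the allowed value. Some of them have $1.5\le\tan\beta<2$. In that range Eq.~(\ref{resI}) becomes $\epsilon\le0.127$ with the same bound on $e$, and the $\omega$ term in $p$ grows to $0.0015$. Using $d=0.079\,\bar\vartheta$ and $p=0.034$ for $J>0$, one finds that the last two rows of the table remain valid.

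The first row is nearly saturated. Take heavy gauginos, $\tan\beta=10$, $\epsilon=0.077$, $C_V=-0.283$ and a large $M_A$, with $2m>m_{h_1}$ and no exotic decays. Eq.~(\ref{SD}) then respects the reference limit, and $R_{\gamma\gamma}\simeq0.15$ at 95 GeV. The SI amplitude vanishes at $r\simeq2\epsilon s/(2\epsilon-y)\simeq0.1$, which is a blind spot of the type found in Ref.~\cite{BOS1}. Our inputs alone therefore cannot lower that row by much more than ten percent. We have not imposed the relic density or collider searches on this example.

We close this section with three comments.
\begin{itemize}
\item The inequalities are exact within the approximations of Section II, but those approximations have errors. The bottom loop in gluon fusion \cite{Choi} raises the rate by about $6\%$. Wino and sfermion loops are omitted. Vertex corrections can shift $\sigma^{\rm SD}$ by up to $30\%$ for bino DM in the MSSM \cite{Bao}, but the bound on $\epsilon$ scales only as the fourth root of the cross sections. We estimate the overall uncertainty of the table at about $20\%$.
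\item The $\tan\beta$-enhanced correction $\Delta_b$ to the bottom mass is proportional to $v_sv_u/v_d$ at leading order. It replaces $e$ in $C_b-C_t$ by $(e+\epsilon\Delta_b)/(1+\Delta_b)$. At large $\tan\beta$, where $e\simeq\epsilon$, it drops out.
\item The table does not cover DM below 20 GeV, an almost pure Higgsino, or gaugino-rich DM with $\mu>330$ GeV or with mass parameters of mixed sign. If $\tilde\chi_1^0$ is only a fraction of the DM, the limits in Eq.~(\ref{limits}) must be divided by that fraction. Eqs.~(\ref{singlino}), (\ref{caseI}) and (\ref{caseII}) still apply, but the numbers change.
\end{itemize}

\section{The 95 GeV excesses in nNMSSM}

The combination of the CMS and ATLAS diphoton results gives $R_{\gamma\gamma}=0.24^{+0.09}_{-0.08}$ \cite{BHW}. The central value lies above all four entries in the last column of Table~\ref{tab}. For the first row the margin exceeds our estimated uncertainty. For the weakest rows it does not, so there the central value is disfavored but not firmly excluded.

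For singlino DM the bound can be turned into a prediction. For $\bar\vartheta\ge1$, Eq.~(\ref{singlino}) gives $p\le0.323\,d+0.001$. Eq.~(\ref{ceiling}) is then below $0.16$ at $d=0.073$ and below $0.24$ at $d=0.112$, and both $F$ and $P$ increase with $d$. Hence, for any DM mass,
\begin{equation}
\sigma_n^{\rm SD}>\frac{\zeta K^2}{\bar\vartheta^4}\times
\begin{cases}
8.8\times10^{-43}\,{\rm cm}^2, & R_{\gamma\gamma}\ge0.16,\\
4.8\times10^{-42}\,{\rm cm}^2, & R_{\gamma\gamma}\ge0.24 .
\end{cases}\label{floor}
\end{equation}
For a 40 GeV singlino with $K=\bar\vartheta=1$, even the lower end of the $1\sigma$ range needs more than twice the LZ limit.

This accounts for the pattern of the benchmarks in Ref.~\cite{EH}. The only singlino point there with a large rate has $\sigma_n^{\rm SD}=3.66\times10^{-41}\,{\rm cm}^2$, in agreement with Eq.~(\ref{floor}). It passed the limits used in that work because its mass is only 9 GeV. The bino solutions of Ref.~\cite{Lian} lie outside our assumptions, since they have gaugino masses of opposite sign and $z\simeq0.35$.

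The LEP excess corresponds to a normalized $Zb\bar b$ rate $R_{b\bar b}=0.117\pm0.057$ \cite{Source,EH}. Since $R_{b\bar b}\le z^2/w_d$, its central value needs $z\ge0.32$, which exceeds our $\bar z$. Raising $\bar z$ to $0.35$ lifts the first entry of the last column to about $0.22$. A singlino with $K\ge1$ and $\vartheta\le1$ then still falls short of the diphoton central value, although only by an amount within our uncertainty.

\section{Conclusion}

We have given an analytic explanation of the suppression of the light Higgs diphoton rate by DM constraints, which Ref.~\cite{Source} observed numerically, and have turned it into an upper bound. The reduction of the bottom coupling of $h_1$ and its Higgsino-induced photon coupling are both controlled by $\lambda v/\mu$. The same ratio controls the Higgsino content of singlino DM. A gaugino admixture can remove the SD signal, but for the lightest neutralino and the Higgs mixing of interest it then leaves an SI signal.

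Under the assumptions of Section III, direct detection gives $\lambda v/\mu\le0.11$ for any mixture of bino, wino and singlino whenever the rate is enhanced. The rate at 80 GeV and 8 TeV is then below 12 fb, and below 8 fb for singlino DM with heavy gauginos and a heavy second doublet. At 95 GeV the signal strength is below $0.232$ and $0.167$, respectively. If the diphoton excess is confirmed well above these values, the $Z_3$ NMSSM could explain it only outside those assumptions, for example with very light or subdominant neutralino DM, or with bino DM and heavier Higgsinos.

\end{document}
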